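\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\title{Tail Invariance of Equilibrium Measures:\\ Two Thresholds for the Lanford--Ruelle Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{{\bf Proof:} \rm}{\hfill $\Box$ \medskip\par}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\maketitle

\begin{abstract}
We show that tail invariance of measures of maximal entropy follows from a count of words, with no mixing or Markov assumption. Let $X$ be a one dimensional subshift of entropy $h$. If $X$ has $O(n^{\gamma}e^{nh})$ words of length $n$, with $\gamma<1$, then all its measures of maximal entropy are double-tail invariant. This fails for $\gamma=1$. If $X$ has at most $\exp(nh+O((\log n)^{3/2}))$ words of length $n$, then these measures are double-tail invariant on a set of full measure. The exponent $3/2$ is sharp, and we find the exact summability condition on the error term. Both theorems extend to potentials with summable variation. The second covers every context-free subshift.
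\end{abstract}

\section{Introduction}

On a subshift of finite type, every measure of maximal entropy is invariant under the double-tail relation. This is the simplest case of the Lanford--Ruelle theorem \cite{LR}. Beyond finite type, the question has mostly been treated one family at a time. Meyerovitch \cite{M08} proved the invariance of the two maximal measures which Krieger \cite{K} found on the Dyck shift. In \cite{M13} he set out to find how far the Lanford--Ruelle theorem extends. He gave a counterexample, and proved versions of the theorem for $\beta$-shifts (see also \cite{ANS}), for Kalikow-type shifts with full scenery, and for site potentials on the Dyck shift. Irreducible sofic shifts were treated in \cite{BM}. The general results of \cite{M13,GP,BGMT} concern replacements of words whose legality can be checked in a finite window, or assume that all replacements are of this kind.

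For a subshift $X\subset\Sigma^{\Z}$, the \emph{double-tail relation} consists of the pairs of points of $X$ that differ in finitely many coordinates. A \emph{holonomy} is a Borel injection $g:A\to X$, $A\subset X$, whose graph lies in this relation. A probability $\mu$ is \emph{double-tail invariant on} $X_0\subset X$ if $\mu(gA)=\mu(A)$ for all holonomies with $A,gA\subset X_0$.

There are two levels of invariance. Invariance on some set of full measure says that, given the exterior of a finite window, all fillings of positive probability are equally likely. Invariance on $X$ says in addition that every admissible filling has positive probability.

In this paper we find how much each level requires of the number of words. Let $\cL_n$ be the set of words of length $n$ in $X$, let $h$ be the topological entropy, and put
\[\kappa(n)=\log|\cL_n|-nh.\]
We prove the following, for arbitrary subshifts.
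\begin{enumerate}
\item Let $R$ be positive and non-decreasing. The bound $\kappa(n)=O(R(n))$ forces all measures of maximal entropy to be double-tail invariant on a set of full measure \emph{if and only if}
\begin{equation}\label{cond}
\sum_{k\ge1}\left(\frac{k}{R(2^k)}\right)^2=\infty
\end{equation}
(sections \ref{conull} and \ref{counter}). For $R(n)=(1+\log n)^{\alpha}$ this means $\alpha\le 3/2$.
\item If $\limsup\kappa(n)/\log n<1$, all measures of maximal entropy are double-tail invariant on $X$. The constant $1$ cannot be increased (section \ref{whole}).
\end{enumerate}
Both positive results are proved for equilibrium states of potentials with summable variation. In section \ref{examples} we apply them to subshifts with non-uniform specification, to Kalikow-type shifts, and to all context-free subshifts. The Dyck shift lies exactly at the second threshold.

The proofs regard the information of the process as a walk $S_t$ with stationary increments. The word count bounds the maxima of this walk. A replacement which violates tail invariance puts a step into the walk, and we detect the step by comparing maxima on its two sides, at all scales.

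Three ideas come from other subjects. The telescoping of expected maxima is the argument of Dekking and Host \cite{DH} for branching random walks. Detecting a local change by a statistic of small variance is the method of Ghosh and Peres \cite{GhP} for rigidity of point processes. The counterexample rests on a square summability argument in the manner of Kakutani \cite{Kak}. Uniformly bounded $\kappa$ plays a central role in the work of Climenhaga and Thompson \cite{CT} and of Climenhaga and Day \cite{CD} on uniqueness and product structure.

\section{Definitions and the Information Cocycle}

\subsection{Gibbs Measures and Redundancy}

Let $\Sigma$ be a finite alphabet, $T$ the shift, and $X\subset\Sigma^\Z$ a subshift with language $\cL=\bigcup_n\cL_n$. We regard measures on $X$ as measures on $\Sigma^\Z$, and put $[w]=\{x\in\Sigma^\Z: x_{[0,|w|)}=w\}$.

Throughout, $\varphi:X\to\mathbb{R}$ has summable variation:
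\[V:=2\sum_{n\ge0}\sup\{|\varphi(x)-\varphi(y)|:\ x_i=y_i\mbox{ for }|i|<n\}<\infty.\]
Let $\varphi_n=\sum_{i=0}^{n-1}\varphi\circ T^i$. For $w\in\cL_n$ let $\varphi(w)$ be the supremum of $\varphi_n$ on $X\cap[w]$. On this set $\varphi_n$ varies by at most $V$. Define
\[Z_n=\sum_{w\in\cL_n}e^{\varphi(w)},\qquad P=\lim_n\frac1n\log Z_n,\qquad \kappa(n)=\log Z_n-nP.\]
We call $\kappa\ge0$ the \emph{redundancy}. An \emph{equilibrium state} is a shift invariant probability $\mu$ on $X$ with $h(\mu)+\int\varphi\,d\mu=P$.

For double-tail equivalent $x,y$, the series
\[\Phi(x,y)=\sum_{i\in\Z}\big(\varphi(T^iy)-\varphi(T^ix)\big)\]
converges absolutely. We say that $\mu$ is \emph{Gibbs on} $X_0$ if
\[\mu(gA)=\int_Ae^{\Phi(x,gx)}\,d\mu(x)\]
for every holonomy $g$ with $A,gA\subset X_0$. For $\varphi=0$ this is double-tail invariance.

\subsection{Replacing a Word}

Let $\mu$ be a shift invariant probability on $X$. For $u,v\in\Sigma^r$, let $g=g_{u,v}:[u]\to[v]$ replace $u$ by $v$ in the coordinates $[0,r)$. Let $\rho=\rho_{u,v}$ be the density, with respect to $\mu$, of the absolutely continuous part of the measure $A\mapsto\mu(gA)$ on $[u]$.

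We write $\mu(w\mid x_{<0})$ for the conditional probability of $[w]$ given the negative coordinates. By the martingale convergence theorem for derivatives, for almost every $x\in[u]$,
\begin{equation}\label{rho}
\rho_t(x):=\frac{\mu(v\,x_{[r,t)}\mid x_{<0})}{\mu(u\,x_{[r,t)}\mid x_{<0})}\longrightarrow\rho(x)\qquad(t\to\infty).
\end{equation}

\begin{lemma}\label{criterion}
$\mu$ is Gibbs on a set of full measure if and only if, for all $u,v$,
\begin{equation}\label{weak}
\rho(x)=e^{\Phi(x,gx)}\quad\mbox{almost everywhere on }\{\rho>0\}.
\end{equation}
If in addition $\rho>0$ almost everywhere on $\{x\in[u]:gx\in X\}$ for all $u,v$, then $\mu$ is Gibbs on $X$.
\end{lemma}
\begin{proof}
By the Lebesgue decomposition, $[u]$ is a disjoint union of Borel sets $C,N,N'$ such that $\mu$ and $A\mapsto\mu(gA)$ are equivalent on $C$, and $\mu(N)=\mu(gN')=0$. We may assume $C,gC\subset X$. Up to null sets, $C=\{\rho>0\}$.

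If $\mu$ is Gibbs on a set $X_0$ of full measure, then $C\cap X_0\cap g^{-1}X_0$ has full measure in $C$, and (\ref{weak}) follows.

Conversely, assume (\ref{weak}). Remove from $X$ all shifts of all the sets $N$ and $gN'$, and call the rest $X_0$. If $x,gx\in X_0$ then $x\in C$, and on $C$ the map $g$ transforms $\mu$ as required. Every holonomy is a countable disjoint union of restrictions of the maps $T^{-i}g_{u,v}T^i$. So $\mu$ is Gibbs on $X_0$.

The additional assumption says that $N'\cap g^{-1}X$ is null. Applied to $g_{v,u}$, it says that $g(N\cap X)$ is null. Then $N$ and $N'$ contribute to neither side of the Gibbs identity, which therefore holds on $X$.
\end{proof}

\subsection{Maxima of the Information Cocycle}

Now let $\mu$ be an equilibrium state. The function
\[f(x)=-\log\mu(x_0\mid x_{<0})+\varphi(x)-P\]
has integral $h(\mu)+\int\varphi\,d\mu-P=0$. Define $S_t$ for $t\in\Z$ by $S_0=0$ and $S_{t+1}-S_t=f\circ T^t$. For $t\ge0$, the chain rule gives
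\begin{equation}\label{St}
S_t(x)=-\log\mu(x_{[0,t)}\mid x_{<0})+\varphi_t(x)-tP
\end{equation}
almost everywhere. For a finite interval $I\subset\Z$, let
\[M(I)=\max_{t\in I}S_t,\qquad a(n)=\E M([0,n)).\]

\begin{lemma}\label{maxima}
We have $a(n)\le\log n+\max_{t<n}\kappa(t)$. If $I\subset J$ are intervals, the non-negative variable $M(J)-M(I)$ has expectation $a(|J|)-a(|I|)$.
\end{lemma}
\begin{proof}
Condition on $x_{<0}$ and use (\ref{St}). Each word $w\in\cL_t$ contributes at most $e^{\varphi(w)-tP}$ to the expectation of $e^{S_t}$. So $\E e^{S_t}\le e^{\kappa(t)}$. By Jensen's inequality, $a(n)\le\log\sum_{t<n}\E e^{S_t}$, which proves the first claim.

The second follows from $M(I+s)=M(I)\circ T^s+S_s$ and $\E S_s=0$.
\end{proof}

\section{Invariance on a Set of Full Measure}\label{conull}

In this section we prove the following result.

\begin{theorem}\label{thmA}
Let $R$ be a positive non-decreasing function satisfying (\ref{cond}). If $\kappa(n)=O(R(n))$, then every equilibrium state of $\varphi$ is Gibbs on a set of full measure. In particular this holds if $\kappa(n)=O((\log n)^{3/2})$.
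\end{theorem}

The theorem follows from lemma \ref{criterion} and the next two lemmas. Put
\[d_k=a(4^{k+1})-a(4^k)\ge0.\]

\begin{lemma}\label{diverge}
Under the assumptions of the theorem, $\sum_k(1+d_k)^{-2}=\infty$.
\end{lemma}
\begin{proof}
By lemma \ref{maxima}, $\sum_{k<2K}d_k=a(4^{2K})=O(K+R(2^{4K}))$. Hence at least half of the indices $k\in[K,2K)$ satisfy $1+d_k=O(1+R(2^{4K})/K)$. Since $R$ is non-decreasing, there are constants $c,c'>0$ such that
\[\sum_{K\le k<2K}\frac1{(1+d_k)^{2}}\ge\frac{cK}{(1+R(2^{4K})/K)^2}\ge c'\sum_{4K\le k<8K}\min\left\{1,\frac{k^2}{R(2^k)^2}\right\}.\]
Sum over $K=1,2,4,\ldots$ and use (\ref{cond}).
\end{proof}

\begin{lemma}\label{rigid}
If $\sum_k(1+d_k)^{-2}=\infty$, then (\ref{weak}) holds for all $u,v$.
\end{lemma}
\begin{proof}
The image under $g$ of the restriction of $\mu$ to $\{\rho>0\}$ is absolutely continuous. So for almost every $x$ in this set, $gx\in X$ and (\ref{St}) holds at both $x$ and $gx$. For $t\ge r$,
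\[S_t(gx)-S_t(x)=-\log\rho_t(x)+\varphi_t(gx)-\varphi_t(x).\]
For $t<0$ only the terms involving $\varphi$ differ, because $x$ and $gx$ have the same negative coordinates. By (\ref{rho}), the difference $S_t(gx)-S_t(x)$ therefore has finite limits $D_\pm(x)$ as $t\to\pm\infty$, and
\[D(x):=D_+(x)-D_-(x)=\Phi(x,gx)-\log\rho(x).\]
We must show that $D=0$.

Suppose not. The two signs are treated alike, so assume $D>0$ with positive probability. Choose a set $B$ with $\beta=\mu(B)>0$, and constants $\delta,C>0$, such that on $B$
\[D\ge\delta,\qquad\rho\ge1/C,\qquad\sup_t|S_t(gx)-S_t(x)|\le C.\]
We construct a statistic which is small for $\mu$, but is changed substantially by $g$.

\emph{The statistic.} Let $\omega_0,\omega_1,\ldots$ be independent, uniform on $\{0,1,2,3\}$, and independent of $x$. Put
\[n_k=\sum_{j<k}\omega_j4^j,\qquad J_k=[-n_k,4^k-n_k).\]
Divide $J_{k+1}$ into four consecutive quarters $I_0,I_1,I_2,I_3$. The quarter containing the origin is $J_k=I_{\omega_k}$. Define
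\[\Delta_k=M(I_2)-M(I_0),\qquad
\varepsilon_k=\begin{cases}1&\omega_k=1\\-1&\omega_k=3\\0&\mbox{otherwise.}\end{cases}\]
Comparing both maxima with $M(J_{k+1})$, lemma \ref{maxima} gives $\E|\Delta_k|\le2d_k$. So with $\lambda_k=\delta+16(1+d_k)/\beta$ we have
\begin{equation}\label{markov}
\Prob(|\Delta_k|>\lambda_k-\delta)\le\beta/8.
\end{equation}
Let $\chi_k(s)$ be the point of $[-\lambda_k,\lambda_k]$ nearest to $s$, and put
\[Y_K(x,\omega)=\sum_{k<K}\lambda_k^{-2}\varepsilon_k\chi_k(\Delta_k),\qquad W_K=\sum_{k<K}\lambda_k^{-2}.\]
By assumption $W_K\to\infty$.

\emph{The statistic is small.} The point $\tilde x=T^{-n_K}x$ has law $\mu$ and is independent of $\omega$. For $k<K$, the variable $\Delta_k$ depends only on $\tilde x$ and $\omega_{k+1},\ldots,\omega_{K-1}$, since these digits locate $J_{k+1}$ inside $J_K$. Given these data, $\varepsilon_k$ has mean zero, and all terms of $Y_K$ of index greater than $k$ are fixed. So the terms of $Y_K$ are orthogonal, and $\E Y_K^2\le W_K$. As $\rho\ge1/C$ on $B$, it follows that
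\begin{equation}\label{noise}
\E\big[1_B(x)\,|Y_K(gx,\omega)-Y_K(x,\omega)|\big]\le(C+1)\sqrt{W_K}.
\end{equation}

\emph{The effect of $g$.} Write $\Delta_k'=\Delta_k(gx,\omega)$. The distance from the origin to the complement of $J_k$ tends to infinity in probability. If $\omega_k=1$, the origin lies between $I_0$ and $I_2$. If $\omega_k=3$, it lies to the right of both. Hence on $B$ the variables
\[1_{\{\omega_k=1\}}(\Delta_k'-\Delta_k-D)\qquad\mbox{and}\qquad1_{\{\omega_k=3\}}(\Delta'_k-\Delta_k)\]
tend to zero in probability. They are bounded by $4C$, so they tend to zero in mean.

The function $\chi_k$ is non-decreasing and $1$-Lipschitz. Also, $\chi_k(s+D)-\chi_k(s)\ge\delta$ when $|s|\le\lambda_k-\delta$. Using (\ref{markov}), we get
\[\E\big[1_B\,\varepsilon_k\big(\chi_k(\Delta_k')-\chi_k(\Delta_k)\big)\big]\ge\delta\left(\frac\beta4-\frac\beta8\right)-o(1).\]
Multiply by $\lambda_k^{-2}$ and sum over $k<K$. The left side of (\ref{noise}) is then at least $(\delta\beta/8-o(1))W_K$. This is a contradiction for large $K$.
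\end{proof}

\begin{remark}
\rm Theorem \ref{thmA} compares the fillings of a window that have positive conditional probability. It does not assert that there is more than one such filling. The next theorem does so, under a stronger assumption, whenever $X$ allows more than one.
\end{remark}

\section{Invariance on the Whole Subshift}\label{whole}

\begin{theorem}\label{thmB}
If $\limsup_n\kappa(n)/\log n<1$, then every equilibrium state of $\varphi$ is Gibbs on $X$.
\end{theorem}

The constant is sharp. Let $X$ be the product of the full $2$-shift with the subshift of binary sequences containing at most one $1$, and let $\varphi=0$. Then $|\cL_n|=(n+1)2^n$. Inserting a $1$ in the second factor maps a set of full measure, for the measure of maximal entropy, to a null set.

In this example the factor $n$ counts the positions of the inserted symbol. The proof shows that any admissible replacement with $\rho=0$ leaves a mark which can be located almost as precisely. \medskip

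\begin{proof}
Ergodic components of equilibrium states are equilibrium states, and mixtures of Gibbs measures are Gibbs. So we may assume that $\mu$ is ergodic. Fix $\gamma<1$ with $\kappa(n)\le\gamma\log n+O(1)$. By lemma \ref{maxima},
\begin{equation}\label{alog}
a(n)\le2\log n+O(1).
\end{equation}
Theorem \ref{thmA} gives (\ref{weak}). By lemma \ref{criterion}, it remains to exclude that for some $u,v\in\Sigma^r$ the set
\[B_0=\{x\in X\cap[u]:\ gx\in X,\ \rho(x)=0\}\]
has measure $3\beta>0$.

Choose $C\ge V$ which bounds $\sum_i|\varphi(T^igx)-\varphi(T^ix)|$ on $B_0$. Let $b\ge3$ be an integer and $L>8C$; both will be fixed at the end. By (\ref{rho}) there is $r_1\ge r$ such that
\[B=\{x\in B_0:\ \rho_t(x)\le e^{-L}\mbox{ for all }t\ge r_1\}\]
has measure at least $2\beta$.

\emph{A random replacement.} Let $n=b^K$, and let $x$ have law $\mu$. Put
\[G(x)=\{i\in[0,n-r]:\ T^ix\in B\}.\]
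If $|G(x)|\ge\beta n$, choose $i$ uniformly from $G(x)$ and put $y=T^{-i}gT^ix$. Otherwise put $i=\emptyset$ and $y=x$. In both cases $y\in X$. By the ergodic theorem, $\Prob(i=\emptyset)\to0$ as $K\to\infty$. On $\{i\ne\emptyset\}$, the law of $(x,i)$ is at most $\beta^{-1}$ times the product of $\mu$ with the uniform measure on $[0,n)$.

Write $\bar x=x_{[0,n)}$ and $\bar y=y_{[0,n)}$. The pairs $(\bar x,i)$ and $(\bar y,i)$ determine each other, so
\[H(\bar y,i\mid x_{<0})\ge H(\bar x\mid x_{<0})+H(i\mid x)\ge nh(\mu)+(1-o(1))\log n.\]
On the other hand, $H(\bar y)+\E\varphi(\bar y)\le\log Z_n$ and $\varphi(\bar y)\ge\varphi_n(x)-C$. Thus $H(\bar y)\le nh(\mu)+\kappa(n)+C$. Together these give
\begin{equation}\label{gain}
\kappa(n)\ge(1-o(1))\log n-H(i\mid\bar y,x_{<0}).
\end{equation}

\emph{Locating the replacement.} For $0\le t<n$, the quantity
\[\widehat S_t=-\log\mu(y_{[0,t)}\mid x_{<0})+\varphi(y_{[0,t)})-tP\ \in(-\infty,+\infty]\]
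is a function of $(\bar y,x_{<0})$. Suppose $i\ne\emptyset$. For $t\ge i+r$, the conditional probability in this formula equals $\mu(x_{[0,t)}\mid x_{<0})\,\rho_{t-i}(T^ix)$. Hence, almost surely,
\begin{equation}\label{step}
|\widehat S_t-S_t(x)|\le C\quad(t\le i),\qquad\widehat S_t\ge S_t(x)+L-C\quad(t\ge i+r_1).
\end{equation}
Let $\widehat M(I)=\max_{t\in I}\widehat S_t$.

Write $i=\sum_{k<K}q_kb^k$ in base $b$. We recover the digits from the top down. The digits above the $k$-th determine the $b$-adic interval $J$ of length $b^{k+1}$ that contains $i$. Divide it into consecutive intervals $I_0,\ldots,I_{b-1}$ of length $b^k$, so that $i\in I_{q_k}$. Call $k$ \emph{good} if
\[1\le q_k\le b-2,\qquad i+r_1\in I_{q_k},\qquad M(J)-M(I_q)\le L/4\ \mbox{ for all }q,\]
where $M$ refers to $x$. If $k$ is good, (\ref{step}) gives
\[\widehat M(I_q)-\widehat M(I_0)<L/2\quad(q<q_k),\qquad\widehat M(I_{q_k+1})-\widehat M(I_0)>L/2.\]
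So the first $q$ with $\widehat M(I_q)>\widehat M(I_0)+L/2$ is $q_k$ or $q_k+1$.

Let $p_k$ be the probability that $i\neq\emptyset$ and $k$ is not good. The $k$-th digit then contributes at most $\log3+p_k\log b$ to $H(i\mid\bar y,x_{<0})$. By lemma \ref{maxima} and Markov's inequality,
\[p_k\le\frac1\beta\left(\frac2b+\frac{r_1}{b^k}+\frac{4b}{L}\big(a(b^{k+1})-a(b^k)\big)\right).\]
Sum over $k<K$, and allow $\log2$ for the event $\{i=\emptyset\}$. Using (\ref{alog}) and $\log n=K\log b$, we obtain
\[\limsup_{K\to\infty}\frac{H(i\mid\bar y,x_{<0})}{\log n}\le\frac{\log3}{\log b}+\frac2{\beta b}+\frac{8b\log b}{\beta L}.\]
Choose $b$ and then $L$ so that the right side is less than $1-\gamma$. Then (\ref{gain}) contradicts the choice of $\gamma$.
\end{proof}

\section{A Maximal Measure Which Is Not Tail Invariant}\label{counter}

In this section $\varphi=0$. We show that condition (\ref{cond}) is necessary.

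\begin{theorem}\label{thmC}
Let $R$ be a positive non-decreasing function for which the series in (\ref{cond}) converges. There is a subshift with $\kappa(n)=O(R(n))$ whose unique measure of maximal entropy is not double-tail invariant on any set of full measure.
\end{theorem}

We start from letters of unequal probability. At each scale we compensate for the information of a block by appending a suitable number of fair bits. The compensation is blurred by noise of width $F_k$, so that it hardly notices a change of one letter. Logarithms in this section are to base $2$.

\subsection{The Construction}

\begin{lemma}\label{widths}
For every $\epsilon>0$ there are positive integers $F_0,F_1,\ldots$ with
\[F_{k-1}\le F_k\le F_{k-1}+1,\qquad\sum_{k\ge1}F_k^{-2}<\epsilon,\qquad\sum_{j\le k}F_j=O(R(2^k)).\]
\end{lemma}
\begin{proof}
Let $u_m=2^m/R(2^{2^m})$. For $2^{m-1}<j\le2^m$ we have $j/R(2^j)\ge u_m/2$, so $\sum_m2^mu_m^2<\infty$. For $2^m\le j<2^{m+1}$ we have $j/R(2^j)\le2u_m$. Thus the non-decreasing sequence $G_k=\inf_{j\ge k}R(2^j)/j$ satisfies
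\[\sum_{k\ge1}G_k^{-2}\le4\sum_m2^m\sum_{m'\ge m}u_{m'}^2<\infty,\qquad G_1+\cdots+G_k\le R(2^k).\]
Put $F_k=\min\{F_{k-1}+1,\ F_0+\lfloor G_k\rfloor\}$. The indices at which $F_k=F_{k-1}+1$ give distinct values of $F_k$. Therefore
\[\sum_{k\ge1}F_k^{-2}\le\sum_{m>F_0}m^{-2}+\sum_{k\ge1}(F_0+\lfloor G_k\rfloor)^{-2},\]
which is less than $\epsilon$ for large $F_0$. The last bound of the lemma holds because $k=O(R(2^k))$.
\end{proof}

Fix such a sequence, with $\epsilon$ a small absolute constant. Define \emph{blocks of order $k$}, made of two kinds of sites, by
\[B_0=*,\qquad B_k=B_{k-1}B_{k-1}\circ^{12F_k}.\]
The length $\ell_k$ of $B_k$ satisfies $2^{-k}\ell_k\to\ell<\infty$. The sites $*$ will carry one of $3Q$ letters, where $Q$ is a large integer. The sites $\circ$ will carry one of three further letters $0,1,\Box$. Put
\[c_0=\log(2Q),\qquad c_k=2c_{k-1}+10F_k,\qquad h=\lim_kc_k/\ell_k,\]
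and choose $Q$ so that $h>\log3$. Solving the two recursions gives
\begin{equation}\label{ck}
c_k-h\ell_k=(12h-10)\sum_{j>k}F_j2^{k-j}=O(F_k).
\end{equation}

We define a probability $P_k$ on the fillings of $B_k$. A word $w$ with $P_k(w)>0$ is called \emph{legal}, and its \emph{residue} is
\[\eta(w)=-\log P_k(w)-c_k.\]
We will have, for all legal $w$,
\begin{equation}\label{residue}
0\le\eta(w)\le5F_k.
\end{equation}

The measure $P_0$ gives probability $1/(2Q)$ to each of $Q$ letters, and $1/(4Q)$ to each of the other $2Q$. So $\eta\in\{0,1\}$.

To define $P_k$, fill the two copies of $B_{k-1}$ with independent words $w',w''$ of law $P_{k-1}$, and let
\[s=\lfloor\eta(w')+\eta(w'')\rfloor\in[0,10F_k].\]
Independently choose an integer $z$ with law
\[p_k(z)=\frac1{F_k}\sin^2\frac{\pi z}{2F_k}\quad(0<z<2F_k),\qquad p_k(z)=0\ \mbox{ otherwise.}\]
Fill the last $12F_k$ sites with $10F_k+z-s$ independent fair bits, followed by copies of $\Box$. The resulting word $w$ determines $z$, and
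\[\eta(w)=\big(\eta(w')+\eta(w'')-s\big)+z-\log p_k(z).\]
Since $p_k\ge F_k^{-3}$ on its support, (\ref{residue}) holds.

Let $X$ consist of the sequences all of whose subwords occur in legal words. Every legal word belongs to the language of $X$, since it can be placed deep inside legal words of higher order.

\subsection{The Word Count and the Maximal Measure}

\begin{lemma}\label{count}
$X$ has entropy $h$, and $\kappa(n)=O(R(n))$.
\end{lemma}
\begin{proof}
By (\ref{residue}), the number of legal words of order $k$ lies between $2^{c_k}$ and $2^{c_k+5F_k}$. The lower bound shows that the entropy is at least $h$. By (\ref{ck}), the upper bound is $2^{h\ell_k+O(F_k)}$.

Consider a window of length $n$ in a block of high order, and let $k$ be minimal with $\ell_k\ge n$. The window meets at most two blocks of order $k$, and its other sites are of type $\circ$. There are $O(n^2)$ possibilities for the positions of these blocks.

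Fix the positions. The window is a disjoint union of the maximal blocks it contains and of some sites of type $\circ$. These maximal blocks have order at most $\log n$. There are at most four of each order, because the parent of such a block crosses an end of the window. Each remaining site has $3<2^h$ possible letters. Hence
\[\log|\cL_n|\le nh+O\Big(\log n+\sum_{j\le\log n}F_j\Big)=nh+O(R(n)).\]
\end{proof}

\begin{lemma}\label{unique}
$X$ has a unique measure of maximal entropy $\mu$. Almost surely the origin lies in blocks of all large orders. Given that it lies in a block of order $k$, its position in the block is uniform, and the filling of the block is independent of this position and has law $P_k$.
\end{lemma}
\begin{proof}
Let $\mu$ be an ergodic measure of maximal entropy. As $h>\log3$, the sites $*$ have density $\theta>0$. So almost surely all runs of $\circ$ are finite. A maximal run has length $12(F_1+\cdots+F_k)$, where $k$ is the largest order of a block ending there. Thus the blocks are determined by the pattern of $*$ and $\circ$, a process of zero entropy. Every site lies in blocks of all large orders, and blocks of order $k$ start with frequency $\theta2^{-k}$. Hence $\theta\ell=1$.

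Let $P_k'$ be the law of the filling of a block of order $k$, given that one starts at the origin. Let $D_k$ be its relative entropy with respect to $P_k$. By (\ref{residue}), $H(P_k')\le c_k+5F_k-D_k$. Coding the blocks of order $k$ and the remaining sites separately gives
\[h\le\theta2^{-k}(c_k+5F_k-D_k)+(1-\theta2^{-k}\ell_k)\log3.\]
Since $\theta2^{-k}c_k\to h$, we get $2^{-k}D_k\to0$.

Under $P_k$ the two sub-blocks are independent with law $P_{k-1}$. Under $P'_k$ the average of their laws is $P'_{k-1}$. Superadditivity and convexity of relative entropy give $D_k\ge2D_{k-1}$. So $D_k=0$ for all $k$. The stated description now follows from shift invariance, and it determines $\mu$.
\end{proof}

\subsection{Failure of Invariance}

Let $u,v$ be letters with $P_0(u)=1/(2Q)$ and $P_0(v)=1/(4Q)$. By lemma \ref{criterion}, the next lemma completes the proof of theorem \ref{thmC}.

\begin{lemma}
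With positive probability, $0.36\le\rho_{u,v}\le0.64$.
\end{lemma}
\begin{proof}
Condition on $x_0=u$. Let $w_k$ be the filling of the block of order $k$ containing the origin, and let $\tilde w_k$ be the same word with $v$ at the origin. The $\sigma$-algebras generated by the position and the filling of this block increase to the Borel $\sigma$-algebra, modulo null sets. By lemma \ref{unique} and martingale convergence,
\[\Lambda_k:=\frac{P_k(\tilde w_k)}{P_k(w_k)}\longrightarrow\rho,\qquad\Lambda_0=\frac12.\]

Suppose that $\sqrt{\Lambda_{k-1}}\in[0.6,0.8]$. Then
\[\eta(\tilde w_{k-1})-\eta(w_{k-1})=-\log\Lambda_{k-1}\in(0,2).\]
So in the $k$-th step of the construction, the value of $s$ for $\tilde w_k$ exceeds that for $w_k$ by some $t\in\{0,1,2\}$. The two words have the same appended bits. Therefore
\[\Lambda_k=\Lambda_{k-1}\,\frac{p_k(z+t)}{p_k(z)}.\]
Here $t$ is determined by the two sub-blocks and the position of the origin, and given these data $z$ has law $p_k$.

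The function $\sqrt{p_k}$ is Lipschitz on $\Z$ with constant $\pi/(2F_k^{3/2})$. Hence
\[\sum_z\Big(\sqrt{p_k(z+t)}-\sqrt{p_k(z)}\Big)^2\le40F_k^{-2}.\]
This sum also equals $2-2\sum_z\sqrt{p_k(z)p_k(z+t)}$. It follows that the increment $\sqrt{\Lambda_k}-\sqrt{\Lambda_{k-1}}$ has conditional second moment at most $40F_k^{-2}$, and conditional mean of absolute value at most $20F_k^{-2}$.

Stop the process $\sqrt{\Lambda_k}$ when it leaves $[0.6,0.8]$. It is the sum of $2^{-1/2}$, a drift bounded by $20\epsilon$, and a martingale of variance at most $40\epsilon$. For small $\epsilon$, Doob's inequality shows that with probability at least $1/2$ it never stops.
\end{proof}

\section{The Dyck Shift and Other Examples}\label{examples}

\subsection{Gluing Words}

For $G\subset\cL$, put $Z_n(G)=\sum_{w\in G\cap\cL_n}e^{\varphi(w)}$. We say that $G$ has \emph{gap} $\tau(n)$ if any finite sequence of words of $G\cap\cL_n$ can be joined into a word of $\cL$ by connecting words of length at most $\tau(n)$. The following estimate is standard.

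\begin{lemma}\label{glue}
If $G$ has gap $\tau(n)$, then $\log Z_n(G)\le nP+O(1+\tau(n))$.
\end{lemma}
\begin{proof}
Join $k$ words, and extend the result to length $k(n+\tau)$, where $\tau=\tau(n)$. The $k$ words are determined by the result and the lengths of the connecting words. So
\[Z_{k(n+\tau)}\ge\left(\frac{Z_n(G)\,e^{-V-\tau\|\varphi\|_\infty}}{\tau+1}\right)^k.\]
Take $k$-th roots and let $k\to\infty$.
\end{proof}

Thus if $\cL$ has gap $o(\log n)$, all equilibrium states are Gibbs on $X$. This includes irreducible sofic shifts, the case treated in \cite{BM}. If $\cL$ has gap $O((\log n)^{3/2})$, all equilibrium states are Gibbs on a set of full measure.

For $\varphi=0$, the redundancy is bounded for $\beta$-shifts and for the subshifts satisfying the criterion of \cite{CT}. So theorem \ref{thmB} applies to these as well.

\subsection{Context-Free Subshifts}

For the $m$-Dyck shift, $m\ge2$, cut a word at the first minimum of its height function. The second part has no unmatched closing bracket. The number of such words of length $k$ is $(m+1)^k$ times the probability that a walk with positive drift stays non-negative for $k$ steps. The first part is counted symmetrically, and any two parts can be joined. Hence $|\cL_n|$ is of order $n(m+1)^n$, and for $\varphi=0$ we have
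\[\kappa(n)=\log n+O(1).\]
So the tail invariance proved in \cite{M08} is a borderline case, which the word count alone could not have given. Theorem \ref{thmA}, however, applies to a much larger class.

\begin{proposition}
Suppose that the language of $X$ is context-free. Then $\kappa(n)=O(\log n)$ for every $\varphi$ with summable variation. Hence every equilibrium state is Gibbs on a set of full measure.
\end{proposition}
\begin{proof}
Call $G\subset\cL$ \emph{small} if $Z_n(G)e^{-nP}$ is bounded by a polynomial in $n$. Finite sets are small, and so are sets of bounded gap. A finite union of small sets is small. So is the set of admissible concatenations of two small sets, because $\varphi(ww')\le\varphi(w)+\varphi(w')$.

Take a grammar in Chomsky normal form for the non-empty words of $\cL$, with no useless nonterminals. Let $L_A\subset\cL$ be the set of words derived from a nonterminal $A$. Divide the nonterminals into classes of mutual reachability. We show by induction on the classes that each $L_A$ is small. Let $\mathcal C$ be the class of $A$, and assume the claim for all other classes reachable from it.

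Suppose first that there is a production $B\to B'B''$ with $B,B',B''\in\mathcal C$. Then $A$ derives $uAvAw$ for some words $u,v,w$. Repeating this derivation on the second $A$ shows that any words of $L_A$ can be joined by the fixed word $vu$. So $L_A$ has bounded gap.

Otherwise, each word of $L_A$ has the form $uzv$, where $A$ derives $uBv$ for some $B\in\mathcal C$, and $z$ is a letter or a concatenation of two words from lower classes. Fix $B$, and fix a derivation of $u_0Av_0$ from $B$. The possible words $u$ can be joined by $u_0$, and the possible words $v$ by $v_0$. So the words $u$, $z$ and $v$ all range over small sets, and $L_A$ is small.
\end{proof}

The grammar may be ambiguous, and $X$ need not be transitive. The proposition covers the Dyck and Markov--Dyck shifts. It also covers all their subshift factors, since block codes preserve context-free languages. The example after theorem \ref{thmB} is sofic, so the set of full measure cannot in general be replaced by $X$.

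\subsection{Kalikow-Type Subshifts}

Let $Y$ be a subshift of entropy $h$. The Kalikow-type subshift $\widehat Y$ of \cite{M13} records the steps of a nearest neighbour walk $(W_t)$ on $\Z$, together with the letters it reads in a scenery $y\in Y$. Take $\varphi=0$.

A walk of $n$ steps which reads $j$ sites gives $|\cL_j(Y)|=e^{hj+\kappa_Y(j)}$ words, and
\[e^{h(W_{n-1}-W_0)}\le e^{hj}\le e^h\sum_{0\le s,t<n}e^{h(W_t-W_s)}.\]
Summing over walks shows that $\widehat Y$ has entropy $\log(2\cosh h)$, as in \cite{M13}, and that
\[\kappa_{\widehat Y}(n)\le2\log n+\max_{j\le n}\kappa_Y(j)+O(1).\]
So the class of subshifts with $\kappa(n)=O((\log n)^{3/2})$ is closed under this construction. In particular, theorem \ref{thmA} applies to the measures of maximal entropy of $\widehat Y$ for every sofic or context-free scenery $Y$.

\end{document}
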